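\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\sph}{{\mathbb S^{d-1}}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\mua}{\mu_a}
\newcommand{\mus}{\mu_s}
\newcommand{\barmua}{\bar\mu_a}
\newcommand{\barmus}{\bar\mu_s}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\edot}{\,\cdot\,}
\newcommand{\Do}{\mathbf D}
\newcommand{\Ho}{\mathbf H}
\newcommand{\Ko}{\mathbf K}
\newcommand{\Po}{\mathbf P}
\newcommand{\Qo}{\mathbf Q}
\newcommand{\Ro}{\mathbf R}
\newcommand{\So}{\mathbf S}
\newcommand{\Wo}{\mathbf W}
\newcommand{\Vi}{\mathbf V_0^{-1}}
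\newcommand{\wf}{\mathrm{WF}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{An Elementary Stability Proof for the Linearized Problem of
Quantitative Photoacoustic Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haltmeier, Neumann, Nguyen and Rabanser obtained two-sided $L^2$ estimates
for linearized quantitative photoacoustic tomography with radiative
transfer. They used pseudodifferential calculus and smallness conditions on
the background coefficients. We give a short proof whose optical part needs
only elementary integral inequalities. It combines an $L^1$ balance of
photons, due to Ren and Zhong, with a splitting of every light ray into a
short and a long piece. For a single illumination, one argument covers
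scattering and non-scattering media, requires neither smallness nor
smoothness, and yields the optical estimate in every $L^p$. The same
splitting gives the stability estimate for multiple illuminations with
partial data.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In photoacoustic tomography, light absorbed by a sample launches a sound
wave, which is recorded outside the sample. The initial pressure of this wave
is the absorption coefficient times the light fluence. Quantitative
photoacoustic tomography (qPAT) seeks the coefficient itself, and so has to
account for the dependence of the fluence on the unknown. With the radiative
transfer equation (RTE) as the model for light, this problem has been studied
in, for example, \cite{BJJ,HNR,MR,RZZ,RZ}. The single-stage formulation of
\cite{HNR} maps the coefficient directly to the acoustic data, and allows the
detectors to move between illuminations.

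\subsection{Stability of the linearized problem}

Let $\Do$ be the derivative of the absorbed energy with respect to the
absorption coefficient, and let $\Wo$ be the acoustic measurement operator.
The main result of Haltmeier, Neumann, Nguyen and Rabanser \cite{HNNR} is the
estimate
\begin{equation}\label{eq:main}
 C_1\norm{h}_{L^2(\Om_0)}\le\norm{\Wo\Do h}_{L^2(\La\times(0,T))}
 \le C_2\norm{h}_{L^2(\Om_0)}
\end{equation}
for perturbations $h$ supported in a subdomain $\Om_0$ of the sample. It is
given there for vanishing scattering (Theorems~3.5 and~3.6), for
non-vanishing scattering (Theorem~3.8) and for multiple illuminations
(Theorem~3.9), each time under a smallness condition. Following the approach
of \cite{KS}, the proof estimates an oscillatory integral and its derivatives
to show that $\Do$ is pseudodifferential. With scattering, this has to be
done for a whole Neumann series. Elliptic regularity, a separate injectivity
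argument in each case, and Fredholm theory then give \eqref{eq:main}.

We prove \eqref{eq:main} in all of these settings
(Theorems~\ref{thm:single} and~\ref{thm:multiple}). Write
$\Do h=\phi h-\mua\Po h$, where $\phi$ is the background fluence and $\Po h$
is the loss of fluence caused by $h$. For a single illumination the optical
analysis consists of the two inequalities
\begin{equation}\label{eq:two}
 \eps\norm{\phi h}_{L^1}\le\norm{\Do h}_{L^1}\,,\qquad
 \norm{\Po h}_{L^p}\le\eta\norm{h}_{L^p}+C_\eta\norm{h}_{L^1}\,,
\end{equation}
where $\eps>0$ is explicit and $\eta>0$ is arbitrary. The first holds because
a fixed fraction of all photons leaves the sample. The second follows by
cutting each ray at a small length and using polar coordinates on the long
piece. Taking $\eta$ small gives $\norm{h}_{L^p}\le C\norm{\Do h}_{L^p}$ at
once, with no smallness condition on the medium.

The closest later work is that of Ren and Zhong \cite[Theorem~3.3]{RZ}, who
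prove $L^1$ stability for the nonlinear optical problem with strictly
positive absorption and illumination. The first inequality in \eqref{eq:two}
is the linear form of their argument. In $L^p$ they deduce a H\"older
estimate with exponent $1/p$ from a priori bounds on the coefficients
\cite[Corollary~3.6]{RZ}, which does not give \eqref{eq:main}. For a
fluorescence model, Ren, Zhang and Zhong \cite{RZZ} obtain two-sided $L^p$
estimates by passing to a conservative transport equation. For an isotropic
source, as in \cite[Theorem~3.1]{RZZ}, that equation has a symmetric kernel;
in our setting it generally does not. They also derive the Fredholm property
of a linearization \cite[Lemma~2.3]{RZZ} from the averaging lemma of
\cite{GLPS}.

One could therefore assemble a proof of the optical $L^2$ estimate from the
argument of \cite{RZ}, the averaging lemma, the compact embedding of
$H^{1/2}$, and the Fredholm alternative. Our contribution is to replace the
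last three by the second inequality in \eqref{eq:two}, whose proof adapts the
classical truncation of weakly singular kernels (see, for example,
\cite{Kress}). The optical estimate then uses no Fourier transform, Sobolev
space or compactness argument, and it includes $p=\infty$. Everything needed
about the RTE is proved below. For the wave equation we rely, as \cite{HNNR}
does, on published results \cite{HN,SU}.

\subsection{Outline}

Section~\ref{sec:forward} sets up the forward problem.
Section~\ref{sec:stability} proves \eqref{eq:two} and the stability
estimates. Remarks~\ref{rem:single} and~\ref{rem:multiple} compare our
hypotheses with those of \cite{HNNR}. The section ends with the statement on
wave front sets that accompanies \eqref{eq:main} in \cite{HNNR}, although our
stability proofs do not use it. Section~\ref{sec:conclusion} concludes, and
Appendix~\ref{sec:wave} contains the acoustic results.

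\section{The forward problem}
\label{sec:forward}

\subsection{Notation}

Let $\Om\subseteq\R^d$, $d\ge2$, be a bounded convex domain, and fix a
subdomain $\Om_0\Subset\Om$. Functions on $\Om_0$ or $\Om$ are extended by
zero. We write $\norm{\edot}_p$ for the $L^p$ norm on $\Om$ or on
$\Om\times\sph$. The distance from $x\in\Om$ to $\partial\Om$ in direction
$-\theta$ is $\ell(x,\theta)$, and
$\ell_\infty(x)\coloneqq\max_\theta\ell(x,\theta)$.

The absorption and scattering coefficients are measurable and satisfy
$0\le\mua\le\barmua$ and $0\le\mus\le\barmus$, with arbitrary constants
$\barmua,\barmus>0$. We put
\[
 \sigma\coloneqq\mua+\mus\,,\qquad L\coloneqq\diam(\Om)\,,\qquad
 \eps\coloneqq e^{-(\barmua+\barmus)L}\,.
\]
The scattering operator is
$\Ko F(x,\theta)=\int_\sph k(\theta,\theta')F(x,\theta')\rmd\theta'$, where
$k\ge0$ is symmetric and $\int_\sph k(\edot,\theta')\rmd\theta'=1$. It has
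norm at most one on every $L^p$. The kernel $k$ may be unbounded.

\subsection{The heating operator}

Let $E(x,\theta,t)\coloneqq\exp(-\int_0^t\sigma(x-\tau\theta)\rmd\tau)\le1$.
With zero inflow data, the operator $\theta\cdot\nabla_x+\sigma$ has the
inverse
\begin{equation}\label{eq:V}
 \Vi J(x,\theta)=\int_0^L E(x,\theta,t)\,J(x-t\theta,\theta)\rmd t
 \qquad\text{for }x\in\Om\,,
\end{equation}
whose norm on every $L^p$ is at most $L$. For any $y$ and $\theta$ we have
\[
 \int_0^L\sigma(y+t\theta)\,e^{-\int_0^t\sigma(y+\tau\theta)\rmd\tau}\rmd t
 =1-e^{-\int_0^L\sigma(y+\tau\theta)\rmd\tau}\le1-\eps\,.
\]
Using this once in direction $-\theta$, and once after substituting
$y=x-t\theta$, gives
\begin{equation}\label{eq:escape}
 \Vi\sigma\le1-\eps\,,\qquad
 \norm{\sigma\Vi J}_1\le(1-\eps)\norm{J}_1\,.
\end{equation}

The RTE $(\theta\cdot\nabla_x+\sigma-\mus\Ko)\Psi=F$ with zero inflow data
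means that $\Psi=\Vi J$ with $J=\mus\Ko\Vi J+F$. By \eqref{eq:escape} the last
equation is a contraction in $L^1$, so the unique solution is
\[
 \So F\coloneqq\sum_{n\ge0}\Vi(\mus\Ko\Vi)^nF
 =\sum_{n\ge0}(\Vi\mus\Ko)^n\Vi F\,.
\]
The $n$-th operator has norm at most $L(1-\eps)^n$ on $L^1$ by the first
expression, and on $L^\infty$ by the second. Interpolation gives the standard
bound (compare \cite{ES})
\begin{equation}\label{eq:S}
 \norm{\So F}_p\le\eps^{-1}L\norm{F}_p\qquad\text{for }1\le p\le\infty\,.
\end{equation}
The series also shows that $\So$ preserves nonnegativity.

An illumination consists of a bounded interior source $q\ge0$ and bounded
inflow data $f\ge0$. Its photon density is
$\Phi=\Phi_0+\So(q+\mus\Ko\Phi_0)$, where
$\Phi_0(x,\theta)=E(x,\theta,\ell)f(x-\ell\theta,\theta)$ with
$\ell=\ell(x,\theta)$. Thus $\Phi$ is bounded and nonnegative. The fluence is
$\phi\coloneqq\int_\sph\Phi(\edot,\theta)\rmd\theta$, and $\phi_{\min}$
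denotes its essential infimum over $\Om_0$.

The heating operator is $\Ho(\mua)\coloneqq\mua\phi$. Its linearization, the
operator studied in \cite{HNNR}, is
\begin{equation}\label{eq:D}
 \Do h\coloneqq\phi h-\mua\Po h\,,\qquad
 \Po h\coloneqq\int_\sph\Psi(\edot,\theta)\rmd\theta\,,\qquad
 \Psi\coloneqq\So(h\Phi)\,,
\end{equation}
for $h\in L^1(\Om_0)$. From now on $J$ is the total source of this $\Psi$, so
that
\begin{equation}\label{eq:J}
 \Psi=\Vi J\,,\qquad J=\mus\Ko\Psi+h\Phi\,,\qquad
 \norm{\Psi}_p+\norm{J}_p\le C\norm{h}_p\,.
\end{equation}

\subsection{The wave equation}

Let $D\supseteq\overline\Om$ be a bounded domain with smooth, strictly convex
boundary, let $\La\subseteq\partial D$ be relatively open, and let $T>0$.
This is the setting of \cite{SU}, from which \cite{HNNR} takes its acoustic
results. We define $\Wo g\coloneqq u|_{\La\times(0,T)}$, where
\[
 \partial_t^2u=\Delta u\quad\text{in }\R^d\times(0,\infty)\,,\qquad
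 u(\edot,0)=g\,,\qquad\partial_tu(\edot,0)=0\,.
\]
A pair $(x,\xi)\in\Om\times\sph$ is called \emph{visible} from $(\La,T)$ if
$x+t\xi\in\La$ for some $t$ with $\abs{t}<T$.

\section{Analysis of the linearized problem}
\label{sec:stability}

\subsection{Two auxiliary results}

The first lemma follows the idea of \cite[Theorem~3.3]{RZ}.

\begin{lemma}[Balance of photons]\label{lem:balance}
For all $h\in L^1(\Om_0)$ we have
$\eps\norm{\phi h}_1\le\norm{\Do h}_{L^1(\Om_0)}$.
\end{lemma}

\begin{proof}
Since $\Phi\ge0$, we have $\norm{h\Phi}_1=\norm{\phi h}_1$. Hence
\eqref{eq:escape} and \eqref{eq:J} give
\[
 \norm{\mua\Psi}_1+\norm{\mus\Psi}_1=\norm{\sigma\Vi J}_1
 \le(1-\eps)\bigl(\norm{\mus\Psi}_1+\norm{\phi h}_1\bigr)\,.
\]
Therefore $\norm{\mua\Po h}_1\le\norm{\mua\Psi}_1\le(1-\eps)\norm{\phi h}_1$,
and the triangle inequality on $\Om_0$ yields the claim.
\end{proof}

\begin{lemma}[Splitting of rays]\label{lem:split}
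For $0<\delta<L$ we can write $\Po=\Qo_\delta+\Ro_\delta$ with linear
operators that preserve nonnegativity, such that
\begin{enumerate}
\item $\Qo_\delta\colon L^1(\Om_0)\to L^\infty(\Om)$ is bounded;
\item $\norm{\Ro_\delta}_{L^p\to L^p}\to0$ as $\delta\to0$, for each
$1<p\le\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_\delta$ be given by the formula for $J$ in \eqref{eq:J}, with the same
$\Psi$ but with $k$ replaced by $k_\delta\coloneqq\min(k,1/\delta)$. Define
\[
 \Qo_\delta h(x)\coloneqq\int_\sph\int_\delta^L
 E(x,\theta,t)\,J_\delta(x-t\theta,\theta)\rmd t\rmd\theta\,,\qquad
 \Ro_\delta\coloneqq\Po-\Qo_\delta\,.
\]
If $h\ge0$, then $0\le J_\delta\le J$, and so $0\le\Qo_\delta h\le\Po h$.

(a) Independently of $\theta$, the function $\abs{J_\delta(y,\theta)}$ is at
most
\[
 m(y)\coloneqq\frac{\barmus}{\delta}\int_\sph\abs{\Psi(y,\theta')}\rmd\theta'
 +\norm{\Phi}_\infty\abs{h(y)}\,.
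\]
In the polar coordinates $y=x-t\theta$ we have
$\mathrm dt\rmd\theta=t^{1-d}\rmd y$. Thus
$\abs{\Qo_\delta h}\le\delta^{1-d}\norm{m}_1\le C_\delta\norm{h}_1$.

(b) The function $\Ro_\delta h$ is the contribution of $J$ for $t<\delta$
plus that of $J-J_\delta$ for $t>\delta$. Put
$r_\delta(\theta')\coloneqq\int_\sph(k-k_\delta)(\theta,\theta')\rmd\theta$.
The inequalities of Minkowski and H\"older and \eqref{eq:J} give
\begin{align*}
 \norm{\Ro_\delta h}_p
 &\le\delta\int_\sph\norm{J(\edot,\theta)}_p\rmd\theta
 +L\barmus\int_\sph r_\delta(\theta')\norm{\Psi(\edot,\theta')}_p\rmd\theta'\\
 &\le C\bigl(\delta+\norm{r_\delta}_{L^{p'}(\sph)}\bigr)\norm{h}_p\,,
\end{align*}
where $p'<\infty$ is the dual exponent and $C$ does not depend on $\delta$.
Since $0\le r_\delta\le1$ and $r_\delta\to0$ pointwise, dominated convergence
finishes the proof.
\end{proof}

For bounded $k$ and small $\delta$ we simply have $J_\delta=J$ and
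$r_\delta=0$. By (a), $\Qo_\delta$ has a bounded integral kernel and is
therefore a Hilbert--Schmidt operator. By (b), it follows that
\begin{equation}\label{eq:compact}
 \Po\colon L^2(\Om_0)\to L^2(\Om)\quad\text{is compact.}
\end{equation}

\subsection{Single illumination}

\begin{theorem}\label{thm:single}
If $\phi>0$ almost everywhere in $\Om_0$, then $\Do$ is injective on
$L^1(\Om_0)$. If $\phi_{\min}>0$, then the following hold.
\begin{enumerate}
\item\label{it:Lp} For each $1\le p\le\infty$ there is $C>0$ such that, for
all $h\in L^p(\Om_0)$,
\[
 C^{-1}\norm{h}_{L^p(\Om_0)}\le\norm{\Do h}_{L^p(\Om_0)}
 \le\norm{\Do h}_{L^p(\Om)}\le C\norm{h}_{L^p(\Om_0)}\,.
\]
\item\label{it:iso} The map $h\mapsto(\Do h)|_{\Om_0}$ is an isomorphism of
$L^2(\Om_0)$.
\item\label{it:W} If every pair in $\overline\Om_0\times\sph$ is visible from
$(\La,T)$, then there are $C_1,C_2>0$ such that \eqref{eq:main} holds for all
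$h\in L^2(\Om_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Injectivity is contained in Lemma~\ref{lem:balance}.

\ref{it:Lp} The upper bound follows from \eqref{eq:J}. By
Lemma~\ref{lem:balance} and H\"older's inequality,
$\norm{h}_1\le C\norm{\Do h}_{L^p(\Om_0)}$, which settles $p=1$. For $p>1$,
fix $\delta$ with $\barmua\norm{\Ro_\delta}_{L^p\to L^p}\le\phi_{\min}/2$. The
identity $\phi h=\Do h+\mua\Ro_\delta h+\mua\Qo_\delta h$ gives
\[
 \tfrac12\phi_{\min}\norm{h}_p\le\norm{\Do h}_{L^p(\Om_0)}+C\norm{h}_1
 \le C'\norm{\Do h}_{L^p(\Om_0)}\,.
\]

\ref{it:iso} The map is injective, and by \eqref{eq:compact} it is a compact
perturbation of the isomorphism $h\mapsto\phi h$.

\ref{it:W} The upper bound holds because $\Wo$ and $\Do$ are bounded. If
$\Wo\Do h=0$, then $\Do h=0$ on $\Om_0$ by
Lemma~\ref{lem:wave}\ref{it:unique}, and hence $h=0$. Now suppose that
$\norm{h_n}_2=1$ and $\Wo\Do h_n\to0$. By injectivity every weak limit point
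of $(h_n)$ is zero, so $h_n\to0$ weakly. Then $\Po h_n\to0$ by
\eqref{eq:compact}, and hence $\Wo(\phi h_n)\to0$.
Lemma~\ref{lem:wave}\ref{it:visible} with $N=1$ and $a_1=1$ gives
$\norm{\phi h_n}_2\to0$, which contradicts $\phi_{\min}>0$.
\end{proof}

\begin{remark}[Comparison of hypotheses]\label{rem:single}
Theorem~\ref{thm:single} gives the estimates of
\cite[Theorems~3.5, 3.6 and~3.8]{HNNR} without their smallness conditions.
Part~\ref{it:iso} gives the Fredholm property stated there. For this the
target has to be $L^2(\Om_0)$, since $h\mapsto(\Do h)|_{\Om\setminus\Om_0}$
is compact.

Some of our hypotheses are tacit in \cite{HNNR}. Nonnegativity of the photon
density is used in the proof of Theorem~3.6 there, and visibility is used for
the acoustic estimate in Theorem~3.8. The condition $\phi_{\min}>0$ follows
from the smallness conditions of Theorems~3.5 and~3.8, and is implicit in
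Theorem~3.6. It cannot be dropped. Indeed, if $\phi_{\min}=0$, let $h_n$ be
the $L^2$-normalized indicators of subsets of $\Om_0\cap\{\phi<1/n\}$ whose
measures tend to zero. Then $h_n\to0$ weakly and $\Do h_n\to0$ by
\eqref{eq:compact}, so both the lower bound and the Fredholm property fail.

Finally, \cite{HNNR} uses the acoustic theory in the form that $\Wo$ is
bounded above and below on $L^2(\Om)$. In any geometry with this property,
\eqref{eq:main} follows from part~\ref{it:Lp} alone, by composition.
\end{remark}

\begin{remark}[The nonlinear problem]\label{rem:nonlinear}
The proof of \ref{it:Lp} also works for $\Om_0=\Om$ and does not use the
equation for $\Phi$. Its constant depends only on $\Om$, $k$, $p$, $\barmua$,
$\barmus$, an upper bound for $\Phi\ge0$ and a lower bound for $\phi$. Let
$\tilde\Phi$ be the density for a second coefficient
$0\le\tilde\mu_a\le\barmua$, and put $h=\mua-\tilde\mu_a$. Then
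$\tilde\Phi-\Phi=\So(h\tilde\Phi)$, so $\Ho(\mua)-\Ho(\tilde\mu_a)$ is given
by \eqref{eq:D} with $\tilde\Phi$ in place of $\Phi$. If $f\ge f_0>0$, then
$\tilde\Phi\ge\eps f_0$, and we obtain
\[
 \norm{\mua-\tilde\mu_a}_p\le C\norm{\Ho(\mua)-\Ho(\tilde\mu_a)}_p
 \qquad\text{for }1\le p\le\infty\,,
\]
with $C$ independent of $\mua$ and $\tilde\mu_a$. For the present model this
improves the exponent $1/p$ of \cite[Corollary~3.6]{RZ} to one.
\end{remark}

\subsection{Multiple illuminations}

As in \cite[Section~3.4]{HNNR}, let $\mus=0$ and $q=0$, and consider inflow
data $f_1,\dots,f_N$. The $i$-th experiment is observed on
$\La_i\times(0,T_i)$, and all objects belonging to it carry the index $i$. We
take the fluences $\phi_i$ to be continuous in $\Om$, whereas the analysis in
\cite{HNNR} needs smooth $\Phi_i$. Put
$\Wo\Do\coloneqq(\Wo_i\Do_i)_{i=1}^N$ and
\begin{align*}
 \Om_i&\coloneqq\{x\in\Om\mid\phi_i(x)>0\text{ and }\dist(x,\La_i)\le T_i\}\,,\\
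 \Sigma_i&\coloneqq\{(x,\xi)\in\Om\times\sph\mid\phi_i(x)>0
 \text{ and $(x,\xi)$ is visible from }(\La_i,T_i)\}\,.
\end{align*}
A single experiment may now see only part of $\Om_0$, so
Lemma~\ref{lem:balance} no longer gives injectivity. In its place we use the
sup-norm comparison of \cite{HNNR}, which is repeated in step~(a) of the
proof.

\begin{theorem}\label{thm:multiple}
Suppose that $\norm{\mua\ell_\infty}_{L^\infty(\Om_0)}<1$.
\begin{enumerate}
\item\label{it:m1} If the sets $\Om_i$ cover $\Om_0$, then $\Wo\Do$ is
injective on $L^\infty(\Om_0)$.
\item\label{it:m2} If the sets $\Om_i\cap\{\phi_i\ge c\}$ cover $\Om_0$ for
some $c>0$, then $\Wo\Do$ is injective on $L^2(\Om_0)$.
\item\label{it:m3} If the sets $\Sigma_i$ cover $\overline\Om_0\times\sph$,
then there is $C>0$ such that, for all $h\in L^2(\Om_0)$,
\[
 C^{-1}\norm{h}_2^2\le
 \sum_{i=1}^N\norm{\Wo_i\Do_ih}_{L^2(\La_i\times(0,T_i))}^2
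 \le C\norm{h}_2^2\,.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $h\in L^2(\Om_0)$ and $\Wo\Do h=0$, then
Lemma~\ref{lem:wave}\ref{it:unique} gives
\begin{equation}\label{eq:kernel}
 \phi_ih=\mua\Po_ih\qquad\text{almost everywhere in }\Om_i\,.
\end{equation}

\ref{it:m1} Since $\mus=0$ and $q=0$, we have
$E(x,\theta,t)\Phi_i(x-t\theta,\theta)=\Phi_i(x,\theta)$ for
$t<\ell(x,\theta)$. Hence $\abs{\Po_ih}\le\ell_\infty\phi_i\norm{h}_\infty$.
By \eqref{eq:kernel}, $\abs{h}\le\mua\ell_\infty\norm{h}_\infty$ on $\Om_0$,
so $h=0$.

\ref{it:m2} By \ref{it:m1} it suffices to show that $h$ is bounded. From
\eqref{eq:kernel} and Lemma~\ref{lem:split} we get
\[
 \abs{h}\le\frac{\barmua}{c}\sum_{i=1}^N\Po_i\abs{h}\le\Ro\abs{h}+M
 \qquad\text{on }\Om_0\,.
\]
Here $M$ is a finite constant, and $\Ro$ preserves nonnegativity and has norm
at most $1/2$ on both $L^2(\Om_0)$ and $L^\infty(\Om_0)$. Iteration gives
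$\abs{h}\le\Ro^n\abs{h}+2M$. As $\Ro^n\abs{h}\to0$ in $L^2$, we conclude that
$\abs{h}\le2M$.

\ref{it:m3} The upper bound is clear. The open sets
$\{\dist(\edot,\La_i)<T_i,\ \phi_i>c\}$, for $1\le i\le N$ and $c>0$, cover
the compact set $\overline\Om_0$. A single $c$ therefore suffices, and
$\Wo\Do$ is injective by \ref{it:m2}. If $\norm{h_n}_2=1$ and
$\Wo\Do h_n\to0$, then $h_n\to0$ weakly, and \eqref{eq:compact} gives
$\Wo_i(\phi_ih_n)\to0$ for each $i$. This contradicts
Lemma~\ref{lem:wave}\ref{it:visible} with $a_i=\phi_i$.
\end{proof}

\begin{remark}[The uniqueness statement]\label{rem:multiple}
Part~\ref{it:m3} is the stability estimate of \cite[Theorem~3.9(b)]{HNNR}.
The accompanying uniqueness statement \cite[Theorem~3.9(a)]{HNNR} names no
function space. Its proof starts from $h\in L^2$ but uses that
$\norm{h}_\infty$ is finite, and so establishes \ref{it:m1}. This includes
all feasible perturbations of $\mua$, since these are bounded.
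Part~\ref{it:m2} extends it to $L^2$, for instance if the $\Om_i$ still cover
$\overline\Om_0$ when $\le T_i$ is replaced by $<T_i$, or if all $\phi_i$ are
positive on $\overline\Om_0$. We make no claim about unbounded $h$ in the
remaining borderline case, which does not arise in \ref{it:m3}.
\end{remark}

\subsection{Recovery of singularities}

It remains to prove the wave front identity of \cite[Theorem~3.8(a)]{HNNR}.
Here we do assume the smoothness on which the pseudodifferential calculus of
\cite{HNNR} relies. The proof uses the Fourier computation behind the
averaging lemma \cite{GLPS}, with a temperate weight as in
\cite[Section~10.1]{Hor}.

\begin{theorem}\label{thm:wf}
Let $k$ be smooth, let $\mua$, $\mus$ and $\Phi$ be smooth up to
$\partial\Om$, and let $\phi>0$ in $\Om_0$. Then, for $h\in L^2(\Om_0)$, the
sets $\wf(h)$ and $\wf(\Do h)$ coincide over $\Om_0$.
\end{theorem}

\begin{proof}
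Let $x_0\in\Om_0$, and let $(x_0,\xi_0)$ lie outside one of the two sets. By
\eqref{eq:D} it suffices to show that $(x_0,\xi_0)\notin\wf(\Po h)$. Take a
ball $O\Subset\Om_0$ around $x_0$ and an open cone
$\Gamma\subseteq\R^d\setminus0$ around $\xi_0$, and put
$w(\xi)\coloneqq1+\dist(\xi,\R^d\setminus\Gamma)$. For $s\ge0$ let
\[
 X^s\coloneqq\{F\in L^2(\Om\times\sph)\mid
 w^s\widehat{\chi F}\in L^2(\R^d\times\sph)
 \text{ for all }\chi\in C_c^\infty(O)\}\,,
\]
with the Fourier transform taken in $x$. If $O$ and $\Gamma$ are small, then
$h$ or $\Do h$ lies in every $X^s$. Translations in $x$ preserve the norm
$\norm{w^s\hat F}_{L^2}$. Multiplication by a function in
$C_c^\infty(\R^d\times\sph)$ is bounded for this norm, by Young's inequality
and $w(\xi+\eta)\le(1+\abs{\eta})w(\xi)$.

We claim that $J\in X^s$ implies $\Po h,\Ko\Psi\in X^{s+1/2}$. Both functions
have the form $\int_\sph b(\theta',\theta)\Vi J(x,\theta)\rmd\theta$, with
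$b=1$ or $b=k$. Given $\chi_0\in C_c^\infty(O)$, choose
$\chi\in C_c^\infty(O)$ equal to one near $\supp\chi_0$. The contribution of
$(1-\chi)J$ is
\[
 \int_\Om b(\theta',\omega)\,E(x,\omega,\abs{x-y})\,
 \frac{(1-\chi(y))J(y,\omega)}{\abs{x-y}^{d-1}}\rmd y\,,
 \qquad\omega=\frac{x-y}{\abs{x-y}}\,.
\]
This is smooth for $x$ near $\supp\chi_0$. Indeed, $\abs{x-y}$ is bounded
below, and by \eqref{eq:J} each $\omega$-derivative of $J(y,\omega)$ is
dominated by an integrable function of $y$.

The remaining part $\Psi_1\coloneqq\Vi(\chi J)$ lies in $X^s$ by \eqref{eq:V}
and Minkowski's inequality. Here $E$ may be formed from a smooth extension of
$\sigma$, because only segments inside $\Om$ contribute. Hence
\[
 G\coloneqq(1+\theta\cdot\nabla_x)(\chi\Psi_1)
 =\chi^2J+(\chi-\sigma\chi+\theta\cdot\nabla\chi)\Psi_1
\]
satisfies $w^s\hat G\in L^2$. By the Cauchy--Schwarz inequality,
\[
 \Bigl(\int_\sph\abs{\widehat{\chi\Psi_1}}\rmd\theta\Bigr)^2
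 \le\int_\sph\frac{\mathrm d\theta}{1+(\theta\cdot\xi)^2}
 \int_\sph\abs{\hat G}^2\rmd\theta
 \le\frac{C}{1+\abs{\xi}}\int_\sph\abs{\hat G}^2\rmd\theta\,.
\]
Since $b$ is bounded and $w\le1+\abs{\xi}$, the claim follows.

Now $J=\mus\Ko\Psi+h\Phi$, and $h=(\Do h+\mua\Po h)/\phi$ in $O$. Whichever of
$h$ and $\Do h$ is regular, $J\in X^s$ therefore implies $J\in X^{s+1/2}$.
Starting from $J\in X^0$, we obtain $\Po h\in X^s$ for all $s$. As $w$ is
comparable to $1+\abs{\xi}$ on a cone around $\xi_0$, this completes the
proof.
\end{proof}

\section{Conclusion and outlook}
\label{sec:conclusion}

For a single illumination, the stability of the linearized heating operator
follows from an $L^1$ balance and a splitting of rays. It holds for arbitrary
bounded absorption and scattering, and a positive lower bound on the fluence
is necessary and sufficient for the $L^2$ estimate. This removes the
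smallness conditions whose relaxation was proposed in \cite{HNNR}. The
constants obtained here grow with the optical thickness, at least as fast as
$1/\eps$, and we have not tried to optimize them. When each of several
illuminations is observed only on part of the sample, we have kept the
smallness condition of \cite{HNNR}. We do not know how far it can be
weakened.

\appendix
\section{Results on the wave equation}
\label{sec:wave}

We use three published facts, specialized to sound speed one. None of them
involves the RTE.

\begin{enumerate}[label=(W\arabic*),leftmargin=3.2em]
\item\label{W1} For every open $\Om'\Subset D$, the operator
$\Wo\colon L^2(\Om')\to L^2(\La\times(0,T))$ is bounded; see
\cite[Proposition~3]{SU} and \cite[Theorem~3.1]{HN}.
\item\label{W2} If $g\in C_c^\infty(D)$ and $\Wo g=0$, then $g(x)=0$ whenever
$\dist(x,\La)<T$; see \cite[Proposition~2]{SU}, which builds on \cite{FPR}.
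\item\label{W3} For $0\le\chi\in C_c^\infty(\La\times(0,T))$, the operator
$\Wo^*\chi\Wo$ is pseudodifferential of order zero in $\Om$, with principal
symbol
\[
 n_\chi(x,\xi)=\frac14\sum_\pm\frac{\chi(y_\pm,\abs{x-y_\pm})}{\cos\vartheta_\pm}\,.
\]
Here $y_\pm$ is the point where the ray from $x$ in direction $\pm\xi$ meets
$\partial D$, and $\vartheta_\pm<\pi/2$ is its angle with the outer normal;
see \cite[Theorem~3.6]{HN}.
\end{enumerate}

Section~\ref{sec:stability} uses \ref{W2} and \ref{W3} in the following form.

\begin{lemma}[Uniqueness and visibility]\label{lem:wave}\mbox{}
\begin{enumerate}
\item\label{it:unique} If $g\in L^2(\Om)$ and $\Wo g=0$, then $g=0$ almost
everywhere in $\{\dist(\edot,\La)\le T\}$.
\item\label{it:visible} Let $a_1,\dots,a_N$ be real and continuous in $\Om$.
Suppose that each $(x,\xi)\in\overline\Om_0\times\sph$ is visible from some
$(\La_i,T_i)$ with $a_i(x)\ne0$. If $g_n\to0$ weakly in $L^2(\Om_0)$ and
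$\Wo_i(a_ig_n)\to0$ in norm for all $i$, then $\norm{g_n}_2\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:unique} The wave $u=\cos(t\sqrt{-\Delta})g$ is even in $t$. Convolve
it in $t$ with an even mollifier $\rho_\delta$ supported in
$(-\delta,\delta)$. The result vanishes on $\La\times(0,T-\delta)$ and is the
wave with initial pressure $g_\delta=\hat\rho_\delta(\sqrt{-\Delta})g$. This
function is smooth and, by finite speed of propagation, supported within
distance $\delta$ of $\overline\Om$. Apply \ref{W2} and let $\delta\to0$ to
get $g=0$ on $\{\dist(\edot,\La)<T\}$. The level set
$\{\dist(\edot,\La)=T\}$ is a null set: the gradient of the distance function
has length one almost everywhere off $\overline\La$, but vanishes almost
everywhere on each level set.

\ref{it:visible} By compactness we can choose
$0\le\chi_i\in C_c^\infty(\La_i\times(0,T_i))$ with
$\sum_ia_i^2n_{\chi_i}\ge3$ on $\overline\Om_0\times\sph$. Let
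$b_i\in C_c^\infty(\Om)$ be real and so close to $a_i$ on $\overline\Om_0$
that $\sum_ib_i^2n_{\chi_i}\ge2$ there. By \ref{W3} and G\aa rding's
inequality for $\sum_ib_i\Wo_i^*\chi_i\Wo_ib_i$,
\[
 \norm{g_n}_2^2\le\sum_{i=1}^N\norm{\chi_i^{1/2}\Wo_i(b_ig_n)}_{L^2}^2
 +C\norm{g_n}_{H^{-1}(\R^d)}^2\,.
\]
The last term tends to zero by weak convergence. Since $\Wo_i(a_ig_n)\to0$,
\ref{W1} gives
$\limsup_n\norm{g_n}_2\le C'\max_i\norm{a_i-b_i}_{L^\infty(\Om_0)}$, with $C'$
independent of the $b_i$. The right-hand side can be made arbitrarily small.
\end{proof}

\end{document}
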